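\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\BI{\mathbb I}
\def\BM{\mathbb M}
\def\BS{\mathbb S}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\sE{\mathsf E}
\def\sF{\mathsf F}
\def\sK{\mathsf K}
\def\sN{\mathsf N}
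\def\sP{\mathsf P}
\def\cas{\mathsf c}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\ot{\otimes}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\vt{\vartheta}
\def\KF{K_\zeta(F)}
\def\inv{\mathrm{inv}}
\def\lin{\mathrm{lin}}

\title[Pointwise dimension of the skein algebra]{Module Structure and Pointwise Dimension of the Kauffman Bracket Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frohman, Kania-Bartoszynska and L\^e computed the generic dimension of the Kauffman bracket skein algebra over its center. For a punctured surface and a root of unity $\zeta$ with $\zeta^4\ne1$, we determine the skein algebra as a module over its Frobenius center, up to stable isomorphism, and compute its dimension at every character. For a closed surface and $\zeta$ of order not divisible by $4$, we compute the dimension at reducible non-central characters and identify the completed algebra at central characters.
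\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented surface $F$ of genus $g$ with $p$ punctures and negative Euler characteristic, and a root of unity $\zeta$ with $m=\ord(\zeta^4)\ge2$. The main theorem of \cite{FKL2} says that the skein algebra $\KF$ has dimension $m^{6g-6+2p}$ over its center, multiplied by $2^{2g}$ when $4\mid\ord(\zeta)$. That number is the rank of a module. Here we determine the module itself, and the dimensions of its special fibers.

Let $G=SL_2(\BC)$, let $V=\BC^2$, and let $X(F)$ be the $G$-character variety. The \emph{Frobenius center} $Z^0$ consists of the central elements in the image of the Chebyshev homomorphism of Bonahon and Wong \cite{BW}. By \cite{FKL1} it is the coordinate ring of $X(F)/\Gamma$. Here $\Gamma$ is trivial if $4\nmid\ord(\zeta)$, and otherwise $\Gamma=H^1(\bar F;\pm1)$, where $\bar F$ is $F$ with its punctures filled. The whole center is free of rank $m^p$ over $Z^0$. A character $\rho$ gives a maximal ideal $\fm_\rho\subset Z^0$, and we put
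\[ d(\rho)=\dim_\BC \KF/\fm_\rho\KF . \]

The answers involve two families of integers. Let $r\ge2$ and $[m]=(\xi^m-\xi^{-m})/(\xi-\xi^{-1})$. Set
\[ b_j=m^r\cdot\big(\text{coefficient of }\xi^{2mj}\text{ in }[m]^{2r-2}\big),\qquad \mathbf b_r=\sum_{j\in\mathbb Z}b_j\xi^{2j},\]
so that $\sum b_j=m^{3r-3}$. For $\ep\in\{\pm1\}^r$ define the refined Verlinde numbers
\begin{equation}\label{eq.ver}
\vt=\frac{(m/2)^{r-1}}{2^r}\sum_{\substack{0<k<m\\ 2k\ne m}}\Big(\sin\frac{\pi k}m\Big)^{2-2r},\qquad
\vt_\ep=\begin{cases}\vt+(m/2)^{r-1}&\text{if $\ep=1$ and $m$ is even,}\\ \vt&\text{otherwise.}\end{cases}
\end{equation}
Let $\lambda_r$ be the character of the $G$-module $\bigwedge^{\mathrm{even}}(V^{r-1})$.

Suppose first that $p\ge1$. Put $r=2g+p-1$ and $R=\BC[G^r]$, so that $\BC[X(F)]=R^G$ and the central characters are the points $\ep\in\{\pm1\}^r$. (Signs are fixed in Section \ref{sec.skein}.) A $G$-module $U$ has a module of covariants $\Cov(U)=(R\ot U)^G$. In Section \ref{sec.kos} we define an $R^G$-module $\cW_\ep$, independent of $\zeta$, whose fiber at an irreducible $\rho$ is $\bigwedge^{\mathrm{even}}H_1(F;V_{\ep\rho})$.

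\begin{thm}\label{thm.1}
Suppose $p\ge1$. There are finite-dimensional $G$-modules $U,U'$ and an isomorphism of $Z^0$-modules
\[ \KF\oplus\Cov(U')\ \cong\ \Cov(U)\oplus\bigoplus_{\ep\in\{\pm1\}^r}\cW_\ep^{\oplus\vt_\ep},\]
where $\ch U-\ch U'=\mathbf b_r-\lambda_r\sum_\ep\vt_\ep$.
\end{thm}

Taking ranks recovers the theorem of \cite{FKL2} for punctured surfaces. Taking fibers gives the next result, in which $\mu_j=(r+1)\binom{r+j-1}{j}-\binom{r+j}{j+1}$.

\begin{thm}[See also Theorem \ref{thm.even}]\label{thm.2}
Suppose $p\ge1$ and $\Gamma$ is trivial. Then
\[ d(\rho)=\begin{cases} m^{3r-3}&\text{if $\rho$ is irreducible,}\\[2pt]
\sum_{j\in\mathbb Z}b_j\binom{|j|+r-2}{r-2}&\text{if $\rho$ is reducible and not central,}\\[2pt]
\sum_{j\ge0}(b_j-b_{j+1})\mu_j+e_r\vt_\ep&\text{if $\rho=\ep$ is central.}\end{cases}\]
The integer $e_r$ is the binomial sum \eqref{eq.er}. Its first values are $e_2=0$, $e_3=3$, $e_4=48$.
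\end{thm}

Theorem \ref{thm.even} covers non-trivial $\Gamma$. For $r=3$ the three values above are $m^6$, $(4m^6-m^4)/3$ and $(3m^6-m^4)/2+3\vt_\ep$.

For a closed surface, a spinor module takes the place of the exterior algebra. Let $R_0$ be the coordinate ring of the cone $\sum_{i=1}^g[X_i,X_{g+i}]=0$ in $\mathfrak{sl}_2^{2g}$, and let $\cN$ be the $R_0$-module of Section \ref{sec.spin}. Neither depends on $\zeta$.

\begin{thm}\label{thm.3}
Suppose $p=0$ and $4\nmid\ord(\zeta)$. Define $b_j$ and $\vt$ using $r=g$.

(a) There is a $G$-module $A$ with character $\mathbf b_g-\vt\lambda_g$. The completion of $\KF$ at any central character is isomorphic, as an algebra, to the completion at the origin of
\[ \End_{R_0}\big(\cN^{\oplus\vt}\oplus(R_0\ot A)\big)^G .\]

(b) If $\rho$ is reducible and not central, then $d(\rho)=\sum_{i,j\in\mathbb Z}b_ib_j\binom{|i-j|+2g-3}{2g-3}$.

(c) If $g=2$ and $\rho$ is central, then $d(\rho)=(5m^6-m^4)/4$.
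\end{thm}

By (a), the dimension at a central character is a quadratic form in $\vt$ and the multiplicities of $A$, with coefficients depending only on $g$. We have not found closed expressions for all these coefficients when $g\ge3$. We also do not treat closed surfaces with $4\mid\ord(\zeta)$, or the fibers over the larger center that contains the peripheral loops.

The closest earlier results concern the Azumaya locus, where the fiber has the generic dimension. This locus contains the irreducible characters of a closed surface when $4\nmid\ord(\zeta)$ \cite{GJS}, and in general the smooth points of the sliced character varieties \cite{FKL3}. The first line of Theorem \ref{thm.2} appears in \cite{FKL3} for $4\nmid\ord(\zeta)$. Yu \cite{Yu} found the Azumaya loci of the once-punctured torus and the four-punctured sphere.

Karuo and Korinman \cite{KK} state that the reducible non-central characters of a closed surface are Azumaya. Theorem \ref{thm.3}(b) agrees with this for $g=2$ and contradicts it for $g\ge3$, since then $b_1>0$ and $d(\rho)>m^{6g-6}$. For $r\ge3$, Theorem \ref{thm.2} likewise conflicts with their statement about punctured surfaces of positive genus. It is consistent with \cite{Yu}, and Remark \ref{rem.check} gives an independent check. No result of \cite{KK} is used below.

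Our method is modeled on the decomposition of Frobenius pushforwards of invariant rings in positive characteristic by Raedschelders, \v Spenko and Van den Bergh \cite{RSV}. Section \ref{sec.ext} contains the classical invariant theory, and Section \ref{sec.q} connects it with the skein algebra. Theorems \ref{thm.1}, \ref{thm.2} and \ref{thm.3} are proved in Sections \ref{sec.mod}, \ref{sec.open} and \ref{sec.closed}.

\section{Exterior algebra, Koszul modules, covariants}\label{sec.ext}

No root of unity appears in this section.

\subsection{Notations and conventions}
Let $\fg=\langle\mathsf e,\mathsf h,\mathsf f\rangle$ be the Lie algebra of $G$ and $B=\mathsf T\sN$ the upper triangular subgroup. Let $x,y$ be the standard basis of $V$, with $\mathsf ey=x$, and let $\langle\,,\rangle$ be the invariant form with $\langle y,x\rangle=1$. Put $V_n=S^nV$ and $V_{-1}=0$. All $G$-modules are rational. The eigenspaces $M^\pm$ of $-1\in G$ are the \emph{even} and \emph{odd} parts of $M$. We write $P=\bigoplus P_j=\BC[t_1,\dots,t_r]$.

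Let $\La=\bigwedge V$. A \emph{$\La$-module} is a $G$-module $M$ with an equivariant map $V\ot M\to M$, $v\ot a\mapsto d_va$, such that $d_v^2=0$ for all $v$. It is \emph{free} if it is free over the ring $\La$. The common kernel of the $d_v$ is denoted $M^\La$.

\begin{lemma}\label{r.free}
A $\La$-module $M$ is free if and only if $\ker d_x=\im d_x$.
\end{lemma}
\begin{proof}
Necessity is clear. For the converse, let $U$ be a $G$-stable complement of $\ker d_xd_y$. Then $\La\ot U\to M$ is injective. Its cokernel $M'$ is killed by $d_xd_y$, and $d_x$ is exact on $M'$. Hence $d_x\colon M'/M'^\La\to M'^\La$ is a bijection that commutes with $\mathsf e$ and raises weights by one. A highest weight vector of weight $n$ is not in $\im\mathsf e^{n+1}$, whereas its image under $d_x$ would be. So $M'=0$.
\end{proof}

\subsection{Koszul modules}\label{sec.kos}
Let $\rho_1,\dots,\rho_r$ be the matrix coordinates on $G^r$. For $w\in V$, let $w^{(i)}$ be its copy in the $i$-th summand of $V^r$. Define
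\[ \BK_\ep=R\ot\textstyle\bigwedge(V^r),\qquad d_v\,w^{(i)}=\langle w,(\ep_i\rho_i-1)v\rangle,\qquad \cW_\ep=(\BK_\ep^\La)^G,\]
where $d_v$ is an $R$-linear odd derivation. Define $\BK^\lin$ over $\BC[\fg^r]$ in the same way, with $X_i\in\fg$ in place of $\ep_i\rho_i-1$.

The algebra $\BI^+=\Ind_B^G\BC[\ep\sN^r]=\bigoplus_jP_j\ot V_{2j}$ is a quotient of $R$ under $\langle w,(\ep_i\rho_i-1)v\rangle\mapsto t_ivw$. It is a quotient of $\BC[\fg^r]$ in the same way. Put
\[ \BI_\ep=\bigoplus_{j\ge0}P_j\ot(V_{2j}\oplus V_{2j-1}).\]
Let $d_v$ vanish on the even part and act on the odd part as multiplication by $v$.

\begin{lemma}\label{r.kos}
(a) Both $\BK_\ep$ and $\BK^\lin$ surject onto $\BI_\ep$. The kernels are free and contain all elements of exterior degree at least $2$.

(b) For $n\ge1$ one has $\Ext^n_\La(\BC,\BK^\lin)\cong\bigoplus_jP_j\ot V_{n+2j}$, where $j$ is the polynomial degree.
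\end{lemma}
\begin{proof}
(a) Send $1\mapsto1$, $w^{(i)}\mapsto t_iw$, and higher exterior powers to $0$. This is a surjection commuting with $d_v$. The operator $d_x$ is the Koszul differential of a regular sequence defining $\ep\sN^r$, respectively $(\BC\mathsf e)^r$. Its homology therefore maps isomorphically onto $\bigoplus P_jy^{2j}$, which is the homology of $\BI_\ep$. Apply Lemma \ref{r.free}.

(b) The groups $\Ext^n_\La(\BC,M)$ are the cohomology of $S^nV^*\ot M$ with differential $d$. By (a) we may take $M=\BI_\ep$. The map $V_{n-1}\ot V_{2j-1}\to V_n\ot V_{2j}$ is multiplication by a non-zero element of a polynomial ring. It is thus injective, with cokernel $V_{n+2j}$.
\end{proof}

\subsection{Stable equivalence}
On finitely generated equivariant $R\ot\La$-modules, let $\sim$ be the equivalence relation generated by surjections with free kernel. The next lemma is a form of the uniqueness of Cohen--Macaulay approximations \cite{AB}.

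\begin{lemma}\label{r.stable}
If $E\sim E'$ and both are projective over $R$, then
\[ E\oplus(R\ot\La\ot U')\cong E'\oplus(R\ot\La\ot U)\]
for some finite-dimensional $G$-modules $U,U'$.
\end{lemma}
\begin{proof}
If $J$ is free and $\cP=J/VJ$ is $R$-projective, an equivariant lift of $\cP$ gives $J\cong\La\ot\cP$. These modules are the projective objects. Now let $J$ be any free module. A projective resolution of $J$ stays exact under $\BC\ot_\La-$. Since $R$ is regular, $J$ has a finite resolution by modules $\La\ot\cP$. They are coinduced from $R$, so
\begin{equation}\label{eq.ext}
\Ext^{>0}(E,J)=0\quad\text{whenever $E$ is $R$-projective and $J$ is free.}
\end{equation}

Thus maps from $E$ lift along surjections with free kernel. Following the chain from $E$ to $E'$, we get a map $E\to E'$ that is bijective on $d_x$-homology. Add a summand $R\ot\La\ot U'$ to the source to make it surjective. The kernel $J$ is free and $R$-projective. By \eqref{eq.ext} the surjection splits, and so does any projective presentation of $J$. Hence $J\cong\La\ot\cP$.

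It remains to see that $\cP$ is stably of the form $R\ot U$. We use the projective bundle, homotopy and localization theorems of equivariant $K$-theory \cite{Th}. The group $K_0^G(G^r)$ embeds in $K_0^{\mathsf T}(G^r)$. Taking first columns makes $G^r$ an affine bundle over an open subset of a $\mathsf T$-module, so $K_0^{\mathsf T}(G^r)$ is spanned by trivial bundles. The class of $\cP$ is therefore determined by its fiber $\cP_1$ at the identity, and equals the class of $R\ot\cP_1$. Exact sequences of equivariant bundles split, so equal classes are stably isomorphic.
\end{proof}

\subsection{Counting generators}
Let $\fm$ be the ideal of invariants of positive degree in $\BC[\fg^r]^G$. Restrict a covariant $\phi\colon\fg^r\to M$ to the tuples $X_i=t_i\mathsf e+h_i\mathsf h$, and let $\phi_0,\phi_1$ be its terms of degree $0$ and $1$ in $h$. Put $A_j=P_j\ot\langle h_1,\dots,h_r\rangle$. Let $\alpha\mapsto\bar\alpha$ be the substitution $h=t$, and let $\Omega_j\subset A_j$ be its kernel. Write $M_i$ for the space of highest weight vectors of weight $i$ in $M$.

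The covariants of several binary quadratic forms are generated by the invariants, the forms $t_i$, and the Jacobians $t_ih_k-t_kh_i$. A product of two Jacobians lies in the ideal generated by $\fm$; see \cite{GY}. Moreover, $\fm$ vanishes on our tuples modulo $h^2$. Consequently:
\begin{itemize}
\item[$(*)$] On covariants modulo $\fm$, the map $\phi\mapsto\phi_0$ is onto $\bigoplus_jM_{2j}\ot P_j$, and $\phi\mapsto\phi_1$ identifies its kernel with $\bigoplus_jM_{2j}\ot\Omega_j$.
\end{itemize}
In particular, $(\BC[\fg^r]\ot V_{2j})^G$ has $\dim P_j+\dim\Omega_j=\mu_j$ minimal generators. Put
\[ \sigma(b,j)=\binom{r+j}{b+j}\binom{b+j-1}{j},\qquad \tau(b,j)=(r+1)\sigma(b,j)-\binom rb\binom{r+j}{j+1}.\]

\begin{prop}\label{r.gen}
The minimal number of generators of $((\BK^\lin)^\La)^G$ over $\BC[\fg^r]^G$ is
\[ w_r=1+\sum_{\substack{b\ge1,\ j\ge0\\ b+j\ge2}}\left[\binom r{b+2j}\tau(b,j)-\binom r{b+2j+1}\tau(b-1,j)\right].\]
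\end{prop}
\begin{proof}
Exterior degree $0$ contributes $1$, and odd degrees contribute nothing. Let $n\ge2$ and $M^k=\bigwedge^k(V^r)$. By Lemma \ref{r.kos}(a), the map $d_xd_y$ identifies the part of exterior degree $2n-2$ with the module of $M^{2n}$-valued covariants modulo the \emph{relations}
\[ \phi=d_x\psi^x+d_y\psi^y .\]
Here $\psi=x\ot\psi^x+y\ot\psi^y$ runs over covariants with values in $V\ot M^{2n+1}$. Let $D_t=\sum t_i\,\partial/\partial y^{(i)}$ and $D_h=\sum h_i\,\partial/\partial y^{(i)}$. On our tuples $d_x=D_h$, and $d_y\equiv D_t$ modulo $h$.

\emph{Step 1: exactness.} Fix the degree $a\ge n$ in the variables $x^{(i)}$. Then $D_t$ is the differential of the exact Koszul complex $\bigwedge^a\BC^r\ot\bigwedge^b\BC^r\ot P_j$, where $b+j=n$. The operator $\mathsf e$ maps this complex onto the corresponding one for $(a+1,n-1)$, which is also exact because $n\geq 2$. So the subcomplex of highest weight vectors is exact.

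Put $M=M^{2n}_{2j}$ and $M'=M^{2n+1}_{2j-1}$, which corresponds to $b=n-j$ and $a=n+j$. Let $\kappa$ be the rank of $D_t\colon M'\ot P_{j-1}\to M\ot P_j$. The Koszul cokernel at $\bigwedge^b\BC^r\ot P_j$ has dimension $\sigma(b,j)$, so
\begin{equation}\label{eq.count}
\begin{aligned}
\dim M&=\tbinom ra\tbinom rb-\tbinom r{a+1}\tbinom r{b-1},\\
\dim(M\ot P_j)-\kappa&=\tbinom ra\sigma(b,j)-\tbinom r{a+1}\sigma(b-1,j).
\end{aligned}
\end{equation}

\emph{Step 2: the relations.} Let $\psi$ have degree $j$. By $(*)$, the component $\psi_0^y$ is an arbitrary element of $M^{2n+1}_{2j+1}\ot P_j$, and $\phi_0=D_t\psi_0^y$. So the terms $\phi_0$ of the relations fill out the image of $D_t$.

Suppose $\phi_0=0$. As $\Omega_0=0$, we may assume $j\ge1$. By Step 1, $\psi_0^y=D_t\theta$ with $\theta\in M^{2n+2}_{2j}\ot P_{j-1}$. Choose a covariant $\Theta$ with values in $V_2\ot M^{2n+2}\subset V\ot V\ot M^{2n+2}$ such that the $y\ot y$ component of $\Theta_0$ is $\theta$. Subtracting $(1\ot d)\Theta$ from $\psi$ leaves $\phi$ unchanged and makes $\psi_0^y=0$.

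Now put $\alpha=\psi_1^y$ and $\beta=\psi_0^x$. Equivariance under $\mathsf e$ gives $\alpha\in M'\ot A_{j-1}$ and $\beta\in M'\ot P_j$. Equivariance under $\mathsf f$ gives $\bar\alpha+\beta=0$. By $(*)$ all such pairs occur. Thus the relations inside $M\ot\Omega_j$ form the space $\Psi(\ker\pi)$, where
\[ \Psi(\alpha,\beta)=D_t\alpha+D_h\beta,\qquad \pi(\alpha,\beta)=\bar\alpha+\beta\]
are defined on $M'\ot(A_{j-1}\oplus P_j)$.

\emph{Step 3: their number.} We have $\overline{\Psi(\alpha,\beta)}=D_t\pi(\alpha,\beta)$. If $D_t\beta=0$, then $(\sum h_i\,\partial\beta/\partial t_i,\beta)$ lies in $\ker\Psi$, and $\pi$ sends it to $(j+1)\beta$. Hence $\pi(\ker\Psi)=\ker D_t$, and $\Psi(\ker\pi)=\im\Psi\cap(M\ot\Omega_j)$. For $j=n$ the map $D_t$ is onto by Step 1, so no generators survive.

Let $j<n$. If $D_h\beta\in\im D_t$, then $D_hD_t\beta=0$. This forces $D_t\beta=0$, because $D_t\beta$ has degree $b\ge1$ in the $y^{(i)}$. Therefore
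\[ \dim\ker\Psi=r\dim\ker(D_t|M'\ot P_{j-1})+\dim\ker(D_t|M'\ot P_j).\]
The second term is $\dim\pi(\ker\Psi)$, so the first is $\dim(\ker\Psi\cap\ker\pi)$. Since $\dim\ker\pi=r\dim(M'\ot P_{j-1})$, we get $\dim\Psi(\ker\pi)=r\kappa$.

The pair $(n,j)$ thus contributes $\mu_j\dim M-(r+1)\kappa$ generators. By \eqref{eq.count} this is the summand in $w_r$.
\end{proof}

For later use, define
\begin{equation}\label{eq.er}
e_r=w_r-\sum_{j\ge0}\mu_j\left[\binom{2r-2}{r-1+2j}-\binom{2r-2}{r+1+2j}\right].
\end{equation}
The expression in brackets is the multiplicity of $V_{2j}$ in $\lambda_r$.

\section{Quantum $SL_2$ and the skein algebra}\label{sec.q}

In this section we recall the facts we need and translate them into the language of $\La$-modules.

\subsection{Representations}
Let $q=\pm\zeta^2$, with the sign chosen so that $(-q)^m=-1$. The Hopf algebra $U_q(\mathfrak{sl}_2)=\langle\sE,\sF,\sK^{\pm1}\rangle$ and its modules with even weights do not depend on this sign, as one sees by replacing $\sF$ with $-\sF$. We use $\Delta\sE=\sE\ot1+\sK\ot\sE$.

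Let $\cC$ be the category of integrable modules over Lusztig's divided power form. Let $B_q$ be the Borel part containing the $\sE^{(n)}$, and let $\Ind$ denote induction from $B_q$. The quantum Frobenius map makes $G$-modules a tensor subcategory of $\cC$, multiplying weights by $m$. The flip between an even $G$-module (or $B$-module) and a module with even weights is a morphism. The following facts are standard \cite{APW,Do}.

\begin{enumerate}
\item The simple objects are $L(mn+a)=V_n\ot L(a)$ with $0\le a<m$. Put $\nabla(n)=\Ind\BC_{-n}$. For $0\le a\le m-2$, the module $\nabla(mn+a)$ has socle $V_n\ot L(a)$, with quotient $V_{n-1}\ot L(m-2-a)$.
\item On modules with non-positive weights, $\Ind$ is exact and produces modules with a good filtration, that is, a filtration by the $\nabla(n)$. Such filtrations are preserved by tensor products. If $M$ has one and $\Delta(n)$ is the Weyl module, then $\Ext^1(\Delta(n),M)=0$, and $\dim\Hom(\Delta(n),M)$ counts the factors $\nabla(n)$.
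\item Projective and injective objects coincide. They form a tensor ideal containing every $\nabla(mn-1)$. There are exact sequences
\begin{equation}\label{eq.CG}
0\to\nabla(k-1)\ot\nabla(l-1)\to\nabla(k)\ot\nabla(l)\to\nabla(k+l)\to0,
\end{equation}
whose first term is thus projective when $m\mid k$.
\item A tensor product of modules $L(a)$ with $a\le m-2$ is the direct sum of a projective module and modules $L(c)$ with $c\le m-2$. The multiplicities are given by the $SU(2)$ fusion rules of level $m-2$.
\item Let $L_+=L(0)$ and $L_-=L(m-2)$. The projective cover $\sP_\pm$ of $L_\pm$ is uniserial with factors $L_\pm$, $V\ot L_\mp$, $L_\pm$. The module $V_n\ot\sP_\pm$ is both the projective cover and the injective hull of $V_n\ot L_\pm$.
\end{enumerate}

\subsection{Passage to $\La$-modules}
We use an equivariant version of the familiar description of the blocks of the small quantum group; compare \cite{FGST}. For $M\in\cC$, define a $G$-module $\Xi M$ by
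\[ \Hom_G(U,\Xi M)=\Hom_\cC\big((U^+\ot\sP_+)\oplus(U^-\ot\sP_-),M\big).\]
The functor $\Xi$ is exact and commutes with $U\ot-$ for even $U$. It sends $V_n\ot L_{(-1)^n}$ to $V_n$ and kills the other simple objects.

Maps from $V\ot\sP_\mp$ onto the radical of $\sP_\pm$ induce a map $V\ot\Xi M\to\Xi M$. The composite $V\ot V\ot\sP_\pm\to\sP_\pm$ vanishes on $V_2\ot\sP_\pm$, since $V_2\ot L_\pm$ is not a factor of $\sP_\pm$. So $\Xi M$ is a $\La$-module, and
\begin{equation}\label{eq.soc}
\Hom_G(U,(\Xi M)^\La)=\Hom_\cC\big((U^+\ot L_+)\oplus(U^-\ot L_-),M\big).
\end{equation}
In particular, the invariants of $M$ are $M^\inv=((\Xi M)^\La)^G$.

\begin{lemma}\label{r.Xi}
(a) If $M$ is projective, then $\Xi M$ is free.

(b) If $M$ is an $R$-module in $\cC$ that is finitely generated and projective over $R$, then $\Xi M$ is finitely generated and projective over $R$. Moreover, $\Xi$ commutes with restriction to $G$-stable closed subschemes.

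(c) If $\ch M=m^r[m]^{2r}$, then $\ch\Xi M=f\cdot\ch\La$ for a Laurent polynomial $f$ whose even part is $\mathbf b_r$.
\end{lemma}
\begin{proof}
(a) By \eqref{eq.soc}, $\Xi(V_n\ot\sP_{(-1)^n})$ has socle $V_n$. It has dimension $4(n+1)$, so it is free. The other indecomposable projectives go to modules with zero socle, hence to zero.

(b) Finite generation follows from $\Xi(R\ot M')=R\ot\Xi M'$. Resolving an even equivariant module $N$ by modules $R\ot U$ gives $\Tor^R_i(N,\Xi M)=\Xi\Tor_i^R(N,M)$. Take $N$ to be the coordinate ring of a closed orbit, over which all equivariant modules are flat. By the local criterion for flatness, $\Xi M$ is locally free along every closed orbit, and hence everywhere.

(c) We show that if $\ch M=[m]^2\sum c_i\xi^i$, then $f$ exists and has even part $\sum c_{2mj}\xi^{2j}$. By linearity we may take $M=L(m-1)\ot L(m-1)\ot Y$, which is projective. By (a) and \eqref{eq.soc}, the multiplicity of $V_{2j}$ in $f$ is
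\[ \dim\Hom(V_{2j},M)=\dim\Hom\big(L(2mj+m-1),L(m-1)\ot Y\big).\]
The module $L(2mj+m-1)$ is a projective Weyl module. So this dimension is the coefficient of $\xi^{2mj+m}$ in $(\xi^m-\xi^{-m})\ch Y$, namely $c_{2mj}-c_{2m(j+1)}$.
\end{proof}

\subsection{The skein algebra}\label{sec.skein}
Let $\cO\in\cC$ be the reflection equation algebra; see \cite{BR,CL}. It is the subalgebra of $U_q(\mathfrak{sl}_2)$, with the adjoint action, generated by
\[ \sK^{-1},\quad \sE\sK^{-1},\quad \sF,\quad \cas=(q-q^{-1})^2\sF\sE+q\sK+q^{-1}\sK^{-1}.\]
Its filtration by degree has quotients $\nabla(n)\ot\nabla(n)$. The elements $\sK^{-m}$, $(\sE\sK^{-1})^m$, $\sF^m$ and the Chebyshev polynomial $T_m(\cas)$ generate a central subalgebra $\BC[G]$, on which $G$ acts by conjugation. We normalize so that the counit is the point $1\in G$. The trace function is then $q^mT_m(\cas)$.

The algebra $\cO$ is finite over $\BC[G]$, and over the big cell it has the basis $\sF^i\sK^j\sE^k$ with $0\le i,j,k<m$. Every conjugacy class meets the big cell. Hence $\cO$ is projective over $\BC[G]$, and its fiber at $1$ has character $m[m]^2$.

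Suppose $p\ge1$. Replace one puncture by a boundary circle with one boundary edge, and let $\cL$ be the stated skein algebra of the resulting surface. We use three known facts.
\begin{itemize}
\item $\cL$ is an algebra in $\cC$, and $\KF=\cL^\inv$. This is the gluing theorem of \cite{CL}, applied to a monogon.
\item The standard generators of $\pi_1(F)$ give $r$ copies of $\cO$ in $\cL$, and ordered multiplication $\cO^{\ot r}\to\cL$ is an isomorphism in $\cC$. Different copies commute by the braiding, with one crossing reversed for the two generators of a handle \cite{CL,Fa}.
\item The Chebyshev homomorphism extends to an equivariant embedding of stated skein algebras \cite{BL}. Its image is $R=\BC[G]^{\ot r}$.
\end{itemize}

\begin{prop}\label{r.skein}
One has $Z^0\cong R^{G\times\Gamma}$, and $\KF\cong(\cO^{\ot r})^\inv$ as a $Z^0$-module, where $R$ acts factor by factor.
\end{prop}
\begin{proof}
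If one tensor factor is a Frobenius twist, the $R$-matrix acts on vectors of weights $k,l$ by the scalar $\zeta^{kl}$. Let $a\in\BC[G]$ and $a'\in\cO$ lie in different copies and have degrees $|a|,|a'|$ modulo $2$. Since $\zeta^{4m}=1$, they commute unless the two copies form a handle. In that case they commute up to $\zeta^{2m|a||a'|}$.

This factor is $1$ if $4\nmid\ord(\zeta)$. Otherwise, by \cite{FKL1}, $Z^0$ is the part of $R^G$ of even degree in each of the $2g$ handle generators, and the factor is again $1$ for its elements.
\end{proof}

\section{Module structure, open surface case}\label{sec.mod}

We first find $\cO$ modulo projective objects, and then take tensor powers.

\subsection{The reflection equation algebra}
For a $B_q$-module $J$ with even weights and $\ep\in\{\pm1\}^k$, put $I_\ep(J)=\Ind(\BC[\ep\sN^k]\ot J)$. This is a $\BC[G^k]$-module in $\cC$. Let $J_a=\BC_{-a}\ot L(a)$. The following result may be viewed as a version over $G$ of Ostrik's decomposition of the adjoint representation of the small quantum group \cite{Os}.

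\begin{prop}\label{r.O}
There is a $\BC[G]$-linear surjection $\cO\to\bigoplus_{a=0}^{m-2}I_{(-1)^a}(J_a)$ whose kernel is projective in $\cC$.
\end{prop}
\begin{proof}
Let $\BM=\bigoplus_{k\ge0}\BC[z^{\pm1}]\sF^k$ be the universal Verma module, in which $\sK\cdot1=zq^{-1}$ and $\cas=z+z^{-1}$. It is a $B_q$-module with $\sF^k$ in weight $-2k$ and
\begin{equation}\label{eq.verma}
\sE^{(n)}\sF^k=\binom kn_{\!q}\ \prod_{i=k-n+1}^k\frac{zq^{-i}-z^{-1}q^i}{q-q^{-1}}\ \sF^{k-n}.
\end{equation}
The map $\cO\to\BM$, $a\mapsto a\cdot1$, is $B_q$-equivariant and $\BC[G]$-linear. As in \cite{BK}, it induces an isomorphism
\begin{equation}\label{eq.BK}
\cO\ot_{\BC[\cas]}\BC[z^{\pm1}]\ \cong\ \Ind\BM .
\end{equation}
Indeed, both sides have good filtrations, so it suffices to compare the spaces $\Hom(\Delta(2k),-)$. Counting factors in the degree filtration shows that for $\cO$ this is the space $\BC[\cas]\sF^k$ of lowest weight vectors. For $\Ind\BM$ it embeds in the weight space $\BC[z^{\pm1}]\sF^k$. So the map is bijective on these spaces.

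Put $z_a=q(-q)^a$ for $0\le a\le m-2$. As $-q$ has order $2m$, the numbers $z_a^{\pm1}$ are distinct and are all the solutions of $z^{2m}=1$, $z^2\ne1$. Let $\BM_a$ be the quotient of $\BM/(z-z_a)$ by the span of the $\sF^k$ whose residue $k\bmod m$ exceeds $a$. By \eqref{eq.verma} this span is stable under $B_q$, and it is also stable under $\BC[G]$.

The algebra $\BC[G]$ acts on $\BM_a$ through $\BC[\sF^m]$. This is the coordinate ring of a $B$-stable line of matrices of trace $2(-1)^a$, which must be $(-1)^a\sN$. The vectors $1,\dots,\sF^a$ span a copy of $J_a$. Hence $\BM_a=\BC[(-1)^a\sN]\ot J_a$, and we obtain a $\BC[\cas]$-linear map
\[ \pi\colon\cO\to\bigoplus_a\Ind\BM_a=\bigoplus_a I_{(-1)^a}(J_a).\]

We must show that $\pi$ is onto and that $\Ext^1(L,\ker\pi)=0$ for all simple $L$. Both statements can be checked after localizing at each value $c_0$ of $\cas$ and making a faithfully flat base change. Write $c_0=z_*+z_*^{-1}$, choosing $z_*$ among the $z_a$ if possible, and extend scalars to the local ring $D=\BC[z]_{(z-z_*)}$. If $z_*=z_a$, this extension is unramified, and by \eqref{eq.BK} the map $\pi$ becomes $\Ind$ of the surjection $\BM_D\to\BM_a$. Otherwise $\pi$ becomes $\Ind$ of $\BM_D\to0$.

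The kernel of this surjection has a $D$-basis $f_k$, $k\ge0$. Here $f_k=(z-z_a)\sF^k$ if $z_*=z_a$ and $k\bmod m\le a$, and $f_k=\sF^k$ in all other cases. By \eqref{eq.verma}, $\sE f_k$ is a unit times $f_{k-1}$ whenever $m\nmid k$. So the kernel is filtered by the modules $D\ot\BC_{-(2mi+m-1)}\ot L(m-1)$, $i\ge0$. They induce to the projective modules $D\ot\nabla(2mi+m-1)\ot L(m-1)$. Since $\Ind$ is exact here, the result follows.
\end{proof}

\subsection{Tensor powers}

\begin{prop}\label{r.main}
For some finite-dimensional $G$-modules $U,U'$,
\begin{equation}\label{eq.main}
\Xi(\cO^{\ot r})\oplus(R\ot\La\ot U')\ \cong\ (R\ot\La\ot U)\oplus\bigoplus_\ep\BK_\ep^{\oplus\vt_\ep}.
\end{equation}
\end{prop}
\begin{proof}
For $\mathbf a\in\{0,\dots,m-2\}^r$ put $\ep_i=(-1)^{a_i}$ and $Y_i=L(a_i)\ot L(a_i)$. Consider the $R$-linear maps
\[ \cO^{\ot r}\longrightarrow\bigoplus_{\mathbf a}\bigotimes_iI_{\ep_i}(J_{a_i})\longleftarrow\bigoplus_{\mathbf a}\bigotimes_iI_{\ep_i}(Y_i)\longrightarrow\bigoplus_{\mathbf a}I_\ep(Y_1\ot\dots\ot Y_r).\]
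The first comes from Proposition \ref{r.O}. The second is induced by the projections $L(a)\to\BC_{-a}$, and the third is given by Frobenius reciprocity.

As a $B_q$-module, $\BC[\pm\sN]=\bigoplus_j\BC_{-2mj}$. So, by the tensor identity, the second and third maps are built from the surjections \eqref{eq.CG} with $2m\mid k$. All three maps are therefore surjective with projective kernel. By Lemma \ref{r.Xi}(a), $\Xi$ turns them into equivalences $\sim$.

For $Y\in\cC$ we have $I_\ep(Y)=I_\ep(\BC)\ot Y$, and $I_\ep(\BC)=\bigoplus_jP_j\ot\nabla(2mj)$. Decompose $Y_1\ot\dots\ot Y_r$ into a projective module and modules $L(c)$. If $c\ne0$, then $\Xi\nabla(2mj+c)=0$, so $\Xi I_\ep(L(c))$ is free by \eqref{eq.CG}. Only the summands $L(0)$ remain.

Next, $\Xi I_\ep(\BC)\cong\BI_\ep$. Indeed, its even part comes from the socle of $I_\ep(\BC)$, which is the $R$-module $\BI^+$. By \eqref{eq.soc}, the map $d$ embeds its odd part $R$-linearly in $V^*\ot\BI^+$, with image $\bigoplus_j P_j\ot V_{2j-1}$. The same description holds for $\BI_\ep$.

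Finally we count the summands $L(0)$ for a given $\ep$. The characters of the fusion ring are $L(a)\mapsto\sin((a+1)\theta)/\sin\theta$, where $\theta=\pi k/m$ and $0<k<m$. The multiplicity of $L(0)$ is the sum of these characters with weights $\frac2m\sin^2\theta$. On $\bigoplus_{(-1)^a=\ep_i}L(a)^{\ot2}$ the character equals $m/(4\sin^2\theta)$ if $2k\ne m$, and $m(1+\ep_i)/4$ if $2k=m$. So the count is the number $\vt_\ep$ of \eqref{eq.ver}.

By Lemma \ref{r.kos}(a) we conclude that $\Xi(\cO^{\ot r})\sim\bigoplus_\ep\BK_\ep^{\oplus\vt_\ep}$. Now apply Lemmas \ref{r.Xi}(b) and \ref{r.stable}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}
Take invariants under $\La$ and $G$ in \eqref{eq.main}, and use Proposition \ref{r.skein}. This gives the stated isomorphism, and only the even parts of $U$ and $U'$ contribute to it. To find their characters, take the fiber of \eqref{eq.main} at $1\in G^r$. There $\cO^{\ot r}$ has character $m^r[m]^{2r}$, and each $\BK_\ep$ has character $(\ch\La)^r$. Divide by $\ch\La$, take even parts, and apply Lemma \ref{r.Xi}(c). \qed

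\section{Pointwise dimension, open surface case}\label{sec.open}

We represent each character by a semisimple $\rho\in G^r$, with stabilizer $G_\rho$ and slice $Y=H^1(F;\fg_\rho)$. Let $\cP$ be an equivariant coherent sheaf that is locally free at $\rho$. By Luna's slice theorem \cite{Lu}, the fiber of the $R^G$-module $\cP^G$ at $\rho$ is
\begin{equation}\label{eq.luna}
\big(\cP_\rho\ot\BC[Y]/\mathfrak a\big)^{G_\rho},
\end{equation}
where $\mathfrak a$ is generated by the $G_\rho$-invariants of positive degree.

\subsection{Proof of Theorem \ref{thm.2}}
If $\rho\ne\ep$, then $v\mapsto((\ep_i\rho_i-1)v)_i$ is injective. So the even part of $\BK_\ep^\La$ is locally free at $\rho$, and its fiber has character $\lambda_r$. By Theorem \ref{thm.1}, at a non-central $\rho$ we may therefore compute $d(\rho)$ from \eqref{eq.luna} with $\ch\cP_\rho=\mathbf b_r$.

For irreducible $\rho$ this gives $\sum b_j=m^{3r-3}$. For reducible non-central $\rho$ the stabilizer is $\mathsf T$, and the weights $0,2,-2$ of $Y$ have multiplicities $r,r-1,r-1$. The part of $\BC[Y]/\mathfrak a$ of weight $2j$ is then $S^{|j|}\BC^{r-1}$, which gives the second line.

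Let $\rho=\ep$. Substitute $\ep_i\rho_i=\exp X_i$ and change basis in the $i$-th copy of $V$ by the invertible series $(\exp X_i-1)/X_i$. This identifies the completions of $\BK_\ep$ and $\BK^\lin$ equivariantly. So the fiber of $\cW_\ep$ has dimension $w_r$ by Proposition \ref{r.gen}. The other summands together have virtual character $\mathbf b_r-\vt_\ep\lambda_r$, and each $V_{2j}$ in it contributes $\mu_j$. By \eqref{eq.er}, the total is the third line. \qed

\subsection{Order divisible by four}
Let $d'(\rho)$ be the right-hand side of the formula in Theorem \ref{thm.2}, and let $\Gamma_\rho\subset\Gamma$ be the stabilizer of the character $\rho$.

\begin{theorem}\label{thm.even}
Suppose $p\ge1$ and $4\mid\ord(\zeta)$. Then
\[ d(\rho)=\begin{cases}\sum_{\gamma\in\Gamma}d'(\gamma\rho)&\text{if }|\Gamma_\rho|=1,\\[2pt]
2^{2g-1}(2r-1)\,m^{3r-3}&\text{if $|\Gamma_\rho|=2$ and $\rho$ is irreducible,}\\[2pt]
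2^{2g-1}\big((r+1)d'(\rho)+\binom{r-1}2b_0\big)&\text{if $|\Gamma_\rho|=2$ and $\rho$ is reducible,}\\[2pt]
2^{2g-2}(3r^2-3r+1)\,m^{3r-3}&\text{if }|\Gamma_\rho|=4.\end{cases}\]
\end{theorem}
\begin{proof}
The preceding proof shows that $d'$ is the fiber dimension of the $R^G$-module $(\cO^{\ot r})^\inv$. The map $X(F)\to X(F)/\Gamma$ is \'etale along free orbits, which gives the first line.

In the other cases $\rho$ is not central. Each of the $2^{2g}/|\Gamma_\rho|$ points of its orbit contributes \eqref{eq.luna}, where $\mathfrak a$ is now generated by the invariants of the stabilizer of $\rho$ in $PGL_2\times\Gamma$. This stabilizer acts on $Y$ through the adjoint representation. There are three possibilities.

If the stabilizer is $\mathbb Z/2$, it acts by $-1$ on a summand of $Y$ of dimension $2r-2$. Then $\dim\BC[Y]/\mathfrak a=2r-1$.

If it is $(\mathbb Z/2)^2$, each non-trivial character occurs $r-1$ times in $Y$. Then $\dim\BC[Y]/\mathfrak a=1+3(r-1)+3(r-1)^2$.

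If $\rho$ is reducible, the stabilizer is $O_2$. Now $Y$ is the sum of $r$ determinant representations, with coordinates $s_k$, and $r-1$ standard representations, with coordinates $x_i,y_i$. The ideal $\mathfrak a$ is generated by the elements $s_ks_l$, $x_iy_j+x_jy_i$ and $s_k(x_iy_j-x_jy_i)$. The quotient has dimension $(r+1)\binom{|j|+r-2}{r-2}$ in weight $2j\ne0$, and dimension $r+1+\binom{r-1}2$ in weight $0$.
\end{proof}

\begin{remark}\label{rem.check}
For the four-punctured sphere and $m=2$, the generic dimension over $Z^0$ is $64$, and Theorem \ref{thm.2} gives $d(1)=91$. This value can be checked from the presentation in \cite{BP}. The fiber is the quotient of a Clifford algebra of rank $8$ over $\BC[a_1,\dots,a_4]/(a_i^2)$ by one central element. Multiplication by that element has rank $37$, and $128-37=91$.
\end{remark}

\section{Closed surface case}\label{sec.closed}

In this section $p=0$ and $4\nmid\ord(\zeta)$. By \cite{Ba} we may assume that $\zeta$ has odd order. Sign automorphisms of $\KF$ permute the central characters transitively, so we work at the trivial one. As in \cite{GJS}, we describe $\KF$ by Hamiltonian reduction of an Azumaya algebra. The main step is to identify the splitting module, and we do this by restricting it to a handlebody.

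\subsection{The spinor module}\label{sec.spin}
Let $H=H^1(F;\BC)$, with its symplectic form $\omega$. We regard the cone $\operatorname{Spec}R_0$ as a subscheme of $\fg\ot H$. The space $V\ot H$ carries the $G$-invariant quadratic form $Q(x\ot h+y\ot h')=\omega(h,h')$. Let $S$ be the simple module over its Clifford algebra. It is a $G$-module with character $(\ch\La)^g$.

For $X\in\fg\ot H$ and $v\in V$ we have $Xv\in V\ot H$. The three equations of the cone say that $Q(Xv)=0$ for all $v$. Hence $\BS=R_0\ot S$ is a $\La$-module, with $d_v$ equal to Clifford multiplication by $Xv$. We define
\[ \cN=(\BS^\La)^+ .\]
At a point $X\ne0$ with closed orbit, $v\mapsto Xv$ embeds $V$ as an isotropic plane, so $S$ is free over $\La$. Thus $\cN$ is locally free at $X$, and its fiber has character $\lambda_g$ as a module over the stabilizer.

\subsection{Known results}
Let $R'=\BC[\Hom(\pi_1F,G)]$, so that $Z=R'^G$ is the center of $\KF$. Let $\hat Z$ be the completion of $Z$ at the trivial character, and put $\hat R=R'\ot_Z\hat Z$. Let $\cL$ be the algebra of Section \ref{sec.skein} for the once-punctured surface $F^\circ$, and put $\hat\cL=\hat R\ot_{\BC[G^{2g}]}\cL$. The fiber $u$ of $\cO$ at $1$ is the small quantum group.

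\begin{itemize}
\item[(C1)] The ring $R_0$ is a normal domain, and its three equations form a regular sequence. There is a $G$-equivariant isomorphism between $\hat R$ and the corresponding completion of $R_0$, which is the identity on the tangent space $\fg\ot H$ \cite{GM,Si}.
\item[(C2)] The boundary annulus gives the quantum moment map $\mathbf m\colon\cO\to\cL$. It induces a map $u\to\hat\cL$ with $\mathbf m(h)a=\sum(h_{(1)}\cdot a)\,\mathbf m(h_{(2)})$. The algebra $\hat\cL$ is Azumaya of degree $m^{3g}$ over $\hat R$ \cite{GJS}.
\item[(C3)] The mapping class group acts on $\cL$ by automorphisms in $\cC$ that fix $\mathbf m$. A subgroup of finite index, preserving the sign choices, acts on $\BC[G^{2g}]$ through its action on $\pi_1F^\circ$ \cite{Ko}.
\item[(C4)] The algebra $\KF$ is Azumaya of degree $m^{3g-3}$ over the irreducible locus \cite{GJS,FKL2}. It is a Poisson order, so $d$ is constant on symplectic leaves \cite{GJS,BG}. It is a maximal order \cite[Theorem 10.2.4]{Pa}, and hence a reflexive $Z$-module.
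\end{itemize}

Every proper $G$-stable ideal of $\hat R$ vanishes at the trivial representation $1$. So Nakayama's lemma at $1$ applies to finitely generated equivariant $\hat R$-modules, and Lemma \ref{r.Xi}(b) holds over $\hat R$. The equivariant endomorphism rings of these modules are finite over $\hat Z$. Hence idempotents lift and the Krull--Schmidt theorem holds.

\subsection{A splitting module}
Call an $\hat\cL$-module in $\cC$ \emph{strong} if the action of $u$ coming from $\cC$ agrees with the action through $\mathbf m$. The space of $\hat\cL$-linear maps between finitely generated strong modules has trivial $u$-action, so it is a $G$-module.

The algebra $\cL$ acts on the stated skein module of a handlebody bounded by $F$. This module is $\cO^{\ot g}$. With a suitable choice of signs, the center of $\cL$ acts through the restriction $\BC[G^{2g}]\to\BC[G^g]$ to representations of the handlebody group. The tangent space to this $G^g$ at $1$ is $\fg\ot H_0$ for a Lagrangian $H_0\subset H$.

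The handlebody module is generated by the empty skein, which is invariant and on which $\mathbf m$ acts by the counit. By (C2) its completion is therefore strong. Its fiber $W_1$ at $1$ has dimension $m^{3g}$, so it is the simple module of the fiber of $\hat\cL$.

\begin{lemma}\label{r.W}
There is a strong module $W$ that is projective of rank $m^{3g}$ over $\hat R$, and it is unique up to isomorphism. Its restriction to $G^g$ is the completion of $\cO^{\ot g}$.
\end{lemma}
\begin{proof}
The module $Y=\hat\cL\ot_u\sP_+$ is strong. It is projective over $\hat\cL$, because $\sP_+$ is projective over $u$. The empty skein gives a surjection $Y\to W_1$ in $\cC$. On the fiber at $1$ this surjection splits, and it splits equivariantly because $G$ is reductive. Lifting the resulting idempotent to $\End_{\hat\cL}(Y)^G$ gives a summand $W$ with fiber $W_1$.

Let $W'$ be a strong module that is projective of rank $m^{3g}$ over an equivariant quotient of $\hat R$. Its fiber is isomorphic to $W_1$, since $G$ has no non-trivial characters. The map $W\to W_1$ lifts equivariantly to $W'$. By Nakayama's lemma, the lift identifies $W'$ with the restriction of $W$.
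\end{proof}

\begin{prop}\label{r.spin}
One has $W^u\cong\hat R\ot_{R_0}\big(\cN^{\oplus\vt}\oplus(R_0\ot A)\big)$, where $\ch A=\mathbf b_g-\vt\lambda_g$.
\end{prop}
\begin{proof}
\emph{Step 1: the free part.} Apply Proposition \ref{r.main} with $r=g$. The modules $\BK_\ep$ with $\ep\ne1$ become projective after completion at $1$. So the fiber of $\Xi W$ at $1$ is $E_0\oplus(\La\ot U)$ for some $G$-module $U$, where $E_0=\bigwedge(V^g)^{\oplus\vt}$ has zero $\La$-action.

A lift of $U$ gives a map $\hat R\ot\La\ot U\to\Xi W$. It is split injective over $\hat R$ and its source is coinduced, so it splits. Hence
\[ \Xi W\cong(\hat R\ot\La\ot U)\oplus E,\qquad E=\hat R\ot E_0,\]
and $d$ vanishes on the fiber of $E$ at $1$. By Krull--Schmidt, $E$ is unique, and its restriction to $G^g$ is the completion of $\BK_1^{\oplus\vt}$. By Lemma \ref{r.Xi}(c), the module $A=U^+$ has the stated character.

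\emph{Step 2: the linear term.} Let $\delta_v(X)\in\End E_0$ be the linear term of $d_v$ on $E$. For $X\in\fg\ot H_0$ it is contraction with $Xv$. Consider the elements $s\in Sp(H)$ for which $\delta\circ s$ is conjugate to $\delta$ by a $G$-automorphism of $E_0$. They form an algebraic subgroup. By (C3) and the uniqueness of $W$, this subgroup contains a subgroup of finite index in $Sp_{2g}(\mathbb Z)$, so it is all of $Sp(H)$. Thus $\delta$ is conjugate to contraction on $\fg\ot H'$ for \emph{every} Lagrangian $H'$.

Every vector of $H$ lies in a Lagrangian, so $\delta_v(X)=\gamma(Xv)$ for an equivariant linear map $\gamma\colon V\ot H\to\End E_0$. Every $w$ with $Q(w)=0$ lies in $V\ot H'$ for some Lagrangian $H'$, and then $\gamma(w)^2=0$. Therefore
\[ \gamma(w)^2=Q(w)\,C\]
for a $G$-invariant operator $C$, which commutes with all $\gamma(w)$.

We claim that $C$ is invertible. The operator $\gamma(x\ot h)$ is exact for every $h\ne0$, so $E_0$ is free over $\bigwedge(x\ot H)$ by the theory of rank varieties \cite{AAH}. The weights of $E_0$ lie in $[-g,g]$. Hence $E_0$ is freely generated by its part of weight $-g$, and the top element of $\bigwedge(x\ot H)$ is injective on that part. Likewise, the top element of $\bigwedge(y\ot H)$ is injective in weight $g$. In weight $-g$ the composite of these two elements is a multiple of $C^{2g}$. So $C$ is invertible on a generating subspace, which proves the claim.

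Choose a square root $D$ of $C$ that is a polynomial in $C$. Then $D^{-1}\gamma$ is an equivariant Clifford action. So $E_0\cong S\ot\BC^\vt$, and $\gamma$ is Clifford multiplication tensored with $D$. The bound on weights shows that $G$ acts trivially on $\BC^\vt$. Let $E^\lin=R_0\ot E_0$, with the $\La$-action $\delta$. Then $(E^\lin)^\La=(\BS^\La)^{\oplus\vt}$.

\emph{Step 3: rigidity.} Let $\La$ act on $\End_{R_0}E^\lin$ by supercommutators. We show that the group $\Ext^1_\La(\BC,\End_{R_0}E^\lin)^G$ vanishes in polynomial degrees $k\ge2$. Let $\BS_c$ be $\BS$ with $d$ multiplied by $c$. Triangularizing $D$ reduces us to the modules $\Hom_{R_0}(\BS_c,\BS_{c'})$, where either $c^2\ne c'^2$ or $c=c'$.

If $c^2\ne c'^2$, then over $\BC[\fg\ot H]$ the operator $d_x$ squares to $(c'^2-c^2)Q(Xx)$. So it is exact modulo $Q(Xx)$, and it stays exact modulo the other two members of the regular sequence. By Lemma \ref{r.free} the module is free.

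If $c=c'$, the module is $R_0\ot\BK^\lin$ for $r=2g$. Indeed, $\End S\cong\bigwedge(V\ot H)$, and supercommutators become contractions. This module has a Koszul resolution with terms $\bigwedge^i\fg\ot\BK^\lin$, shifted in degree by $2i$. By Lemma \ref{r.kos}(b), the degree $k$ part of the invariant $\Ext^1$ has a filtration by subquotients of
\[ \big(\textstyle\bigwedge^i\fg\ot P_j\ot V_{1+i+2j}\big)^G,\qquad i+j=k .\]
These spaces vanish unless $(i,j)=(1,0)$.

Now suppose that on $E$ we have $d=\delta+\delta_k+\cdots$, with $\delta_k$ homogeneous of degree $k\ge2$. Then $\delta_k$ is an invariant $1$-cocycle. So it is the coboundary of an invariant $\phi$ of degree $k-1$, and conjugation by $1+\phi$ removes it. This process converges and gives $E\cong\hat R\ot_{R_0}E^\lin$. Finally, $W^u=((\Xi W)^\La)^+$ by \eqref{eq.soc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}
(a) The algebra $K_\zeta(F^\circ)=\cL^\inv$ acts on $W^u$, commuting with $\hat R$ and $G$. The kernel of $K_\zeta(F^\circ)\to\KF$ is spanned by differences of two links related by sliding a strand across the puncture. Move that strand below the rest of the link and cut it at the boundary edge, using the stated skein relation. The difference then lies in $\cL\,\mathbf m(\cO_+)$, where $\cO_+$ is the kernel of the counit. Since $W$ is strong, it kills $W^u$. We obtain a homomorphism of $\hat Z$-algebras
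\[ \KF\ot_Z\hat Z\longrightarrow\End_{\hat R}(W^u)^G .\]

Over the irreducible locus, $\operatorname{Spec}\hat R\to\operatorname{Spec}\hat Z$ is a principal $PGL_2$-bundle, and $W^u$ is locally free of rank $m^{3g-3}$ by Proposition \ref{r.spin}. So both algebras are Azumaya of the same degree there, and the map is an isomorphism there. The complement has codimension $4g-6\ge2$. The source is reflexive and the target is torsion free, so the map is an isomorphism everywhere. Proposition \ref{r.spin} now gives (a).

(b) The reducible non-central characters form one symplectic leaf, so $d$ is constant on them. We may compute it at the generic point of this leaf, after base change to $\hat Z$. The isomorphism (C1) preserves stabilizers. By (a), we may therefore compute it on the cone, at a generic point $X\in\mathsf h\ot H$.

There $\cN^{\oplus\vt}\oplus(R_0\ot A)$ is locally free with $\mathsf T$-character $\mathbf b_g$. The slice at $X$ is cut out by one invariant equation from a $\mathsf T$-module with weights $0,\pm2$. Each of the weights $\pm2$ has multiplicity $2g-2$ in it: the orbit and the other equations each remove one of the $2g$ copies in $\fg\ot H$. As in \eqref{eq.luna}, a vector of weight $2(i-j)$ in the fiber of the endomorphism bundle contributes $\dim S^{|i-j|}\BC^{2g-2}$. Summing gives (b).

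(c) Let $g=2$. Then $\vt=(m^3-m)/24$, and $A$ is trivial of dimension $a=m^3-2\vt$. By \cite{LS}, the Gram matrix $\beta(X)\in S^2H=\mathfrak{sp}_4$ identifies $\operatorname{Spec}R_0^G$ with the variety of matrices of square zero. Under $\mathfrak{sp}_4\cong\mathfrak{so}_5$, these become the decomposable bivectors of norm zero. So $\operatorname{Spec}R_0^G$ is the cone over a quadric section $Y$ of the Grassmannian $\mathrm{Gr}(2,5)$. Let $\cU$ be the tautological bundle.

We have $S^G=\BC^5$. The component $S^G\to S^G$ of $d_xd_y$ is a multiple of $\beta(X)$, by $Sp_4$-equivariance. The multiple is non-zero: for $X\in\fg\ot H_0$ take $S=\bigwedge(V\ot H_0)$, and note that the invariant part of $Xx\wedge Xy$ is a non-zero multiple of the Gram matrix.

Over the irreducible locus $\cN$ has rank $2$, and its projection to $S^G$ contains the plane $\im\beta(X)$. Hence $\cN$ descends there to the pullback of $\cU$. By reflexivity, the algebra in (a) is the module of twisted sections over $Y$ of the endomorphism bundle of $\cU^{\oplus\vt}\oplus\cO_Y^{\oplus a}$.

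By Bott's theorem, $H^1(\mathrm{Gr}(2,5),S^i\cU^*(k))=0$ for all $k$, and $\bigoplus_kH^0(S^i\cU^*(k))$ is generated by its lowest piece $S^i\BC^5$. So on $Y$ the modules of twisted sections of $\cU^*$ and $S^2\cU^*$ have $5$ and $15$ minimal generators. Since $\cU=\cU^*(-1)$ and $\cU\ot\cU^*=\cO_Y\oplus S^2\cU^*(-1)$, we obtain
\[ d(1)=a^2+10a\vt+16\vt^2=m^6+6m^3\vt=\frac{5m^6-m^4}{4}. \]
This completes the proof. \qed

\end{document}
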